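\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PR}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}

\title[Irreducibility and rationality of Weierstrass loci]{Irreducibility and rationality of the loci of Weierstrass points on curves of genus at most seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M_{g,1}^H$ be the moduli space of pointed curves of genus $g$ with Weierstrass semigroup $H$. We prove that it is irreducible and rational for every numerical semigroup of genus $g\leq 7$. This range is optimal: in each genus $g\geq 8$ some $\M^H_{g,1}$ is reducible. We also prove that, in any genus, all components of $\M^H_{g,1}$ are rational when $H$ has multiplicity at most five.
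\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Let $C$ be a smooth connected projective curve of genus $g\geq 2$ and let $p\in C$. The pole orders at $p$ of the functions regular on $C\setminus\{p\}$ form the \emph{Weierstrass semigroup} of $(C,p)$. It is a \emph{numerical semigroup of genus $g$}, that is, a submonoid of $\Z_{\geq0}$ omitting exactly $g$ integers, its \emph{gaps}. Its least positive element is its \emph{multiplicity}. The pointed curves with a given semigroup $H$ form a locally closed subset $\M^H_{g,1}\subseteq\M_{g,1}$.

Bullock \cite{Bul14} proved that for $g\le 6$ these loci are irreducible, and that they are stably rational except possibly for $\langle5,7,8,9,11\rangle$ and $\langle6,7,8,9,10\rangle$. We remove the exceptions, replace stable rationality by rationality, and find the exact range of genera in which the statement holds.

\begin{thm}\label{main}
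\textup{(a)} For every numerical semigroup $H$ of genus $g\leq7$, the locus $\M^H_{g,1}$ is irreducible and rational.

\textup{(b)} For every $g\geq8$ there is a numerical semigroup $H$ of genus $g$ such that $\M^H_{g,1}$ has at least two irreducible components. For $g=8$ one may take $H=\langle6,7,8,17\rangle$.
\end{thm}

One step of the proof requires no bound on the genus.

\begin{thm}\label{five}
If $H$ has multiplicity at most $5$, then every irreducible component of $\M^H_{g,1}$ is rational.
\end{thm}

Both theorems are proved in Section \ref{proof}. We first fix some terminology and describe earlier work.

The orders $a_0<\dots<a_{g-1}$ at $p$ of the holomorphic differentials form the \emph{vanishing sequence}, and the gaps are the numbers $a_i+1$. The numbers $a_i-i$ form the \emph{ramification sequence}, whose sum is the \emph{weight} $\mathrm{wt}(H)$. Prescribing $H$ is a Schubert condition, so (see \cite{EH87})
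\begin{equation}\label{lower}
\text{every component of $\M^H_{g,1}$ has dimension at least }3g-2-\mathrm{wt}(H).
\end{equation}

All the loci of genus at most $7$ are non-empty, by Komeda \cite{Kom94}. Arbarello \cite{Arb74} proved that the locus of Weierstrass points of a given multiplicity is irreducible. Its rationality was proved by Casnati and Del Centina \cite{CDC} in multiplicity $4$, and by Casnati \cite{Cas5} in multiplicity $5$ for certain genera. Those results concern only the most general semigroup of the given multiplicity, whereas Theorem \ref{five} applies to all of them. The space $\M_{g,1}$ itself is rational for $g\leq6$ by \cite{CF07,BCF}. In the opposite direction, Pflueger \cite{Pfl} found infinitely many semigroups, generated by intervals, with reducible loci. The smallest has genus $9$, and the examples that we use in genus $9$ and $10$ are his.

Pinkham \cite{Pin74} compactified $\M^H_{g,1}$ by means of the deformations of a monomial curve. Nakano and Mori \cite{NM04,Nak08} computed this compactification for most semigroups of genus at most $6$ with at most four generators. The work closest to ours, besides \cite{Bul14}, is that of Stevens, who found the dimension of $\M^H_{g,1}$ for all $g\le7$ and proved the following with the help of computer algebra.

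\begin{thm}[{\cite[Table 2 and its discussion]{Ste23}}]\label{stevens}
Let $H\neq\langle4,10,11,13\rangle$ have genus $7$ and at most four generators. If $H=\langle4,6,13,15\rangle$, exactly one component of the Pinkham compactification contains smooth curves. Otherwise the compactification is a weighted projective space or a weighted cone over the Segre variety $\PR^1\times\PR^3$, and so is irreducible and rational.
\end{thm}

Stevens also obtained equations for a few semigroups with five generators, including $\langle6,7,8,9,10\rangle$, $\langle6,8,9,10,11\rangle$ and $\langle6,8,9,10,13\rangle$; we do not use these. His tables leave the structure of the locus undetermined for $\langle5,7,8,9,11\rangle$ and for thirteen semigroups of genus $7$, among others.

In genus $6$, Bullock works with the elliptic quintic that an osculating hyperplane cuts on a del Pezzo surface. Our main observation is that an elliptic quintic also governs the osculating hyperplane in Mukai's model of a curve of genus $7$. Keeping track of the whole osculating flag makes all the groups involved solvable, and this is what yields rationality.

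\section{Proof of Theorem \ref{main}}\label{proof}

Given Theorem \ref{five} and the results just quoted, all that remains of part (a) for $g\leq6$ is rationality for the five semigroups of genus $6$ with gaps $1,\dots,5,b$, where $7\leq b\leq11$. In genus $7$, write $H_{a,b}$ for the semigroup with gaps $1,\dots,5,a,b$. Of the $39$ semigroups of genus $7$, Theorems \ref{five} and \ref{stevens} leave the following sixteen.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
semigroup & vanishing sequence & ramification sequence\\ \hline
$\langle4,10,11,13\rangle$ & $0,1,2,4,5,6,8$ & $0,0,0,1,1,1,2$\\ \hline
$\langle5,9,11,12,13\rangle$ & $0,1,2,3,5,6,7$ & $0,0,0,0,1,1,1$\\ \hline
$\langle5,8,11,12,14\rangle$ & $0,1,2,3,5,6,8$ & $0,0,0,0,1,1,2$\\ \hline
$H_{6,b}$,\quad $7\leq b\leq13$ & $0,1,2,3,4,5,b-1$ & $0,0,0,0,0,0,b-7$\\ \hline
$H_{7,b}$,\quad $b=8,9,10,11,13$ & $0,1,2,3,4,6,b-1$ & $0,0,0,0,0,1,b-7$\\ \hline
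$H_{8,9}=\langle6,7,10,11,15\rangle$ & $0,1,2,3,4,7,8$ & $0,0,0,0,0,2,2$\\ \hline
\end{tabular}
\end{center}

The first two have the smallest vanishing sequences allowed by their multiplicities. Their loci are therefore open in Arbarello's irreducible loci, and Theorem \ref{five} makes them rational. The locus of $H_{6,7}$ is open in $\M_{7,1}$. Several more cases of irreducibility follow from the work of Kontsevich and Zorich (compare \cite{Bul13}).

\begin{prop}\label{KZ}
Let $g=6$ or $7$. If $H$ has gaps $1,\dots,g-1,b$ with $g<b\leq2g-1$, then $\M^H_{g,1}$ is irreducible of dimension $4g-2-b$. The locus of $H_{7,13}$ is irreducible of dimension $13$.
\end{prop}

\begin{proof}
A projectivized stratum of holomorphic differentials with $n$ zeros is a smooth orbifold of dimension $2g-2+n$. By \cite{KZ} it is connected if one of the zeros is simple, while for $n=1$ it has three components: hyperelliptic, odd and even.

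A point of $\M^H_{g,1}$ carries a differential, unique up to scalars, of order $b-1$ at $p$. It has at most $2g-b$ distinct zeros, with equality exactly when the other zeros are simple. By \eqref{lower}, equality holds generically on every component. This settles the case $b\leq2g-2$. If $b=2g-1$, the locus is the open subset $h^0((g-1)p)=1$ of the odd component. The locus of $H_{7,13}$ is the open subset $h^0(5p)=1$, $h^0(7p)=2$ of the even component.
\end{proof}

Our tool for rationality combines theorems of Rosenlicht and Miyata. It does not require the action to be generically free.

\begin{prop}\label{solv}
Let a connected solvable linear algebraic group $G$ act on an irreducible variety $Y$, and let $\EE\to Y$ be a $G$-linearized vector bundle. Then $\C(\EE)^G$ is purely transcendental over $\C(Y)^G$.
\end{prop}

\begin{proof}
Put $K=\C(Y)^G$. By \cite[Theorems 2 and 10]{Ros56}, a dense open subset of $Y$ has a geometric quotient, and the quotient map has a rational section. Its generic fiber is thus the orbit of a $K$-point $y$, and $\C(\EE)^G=K(\EE_y)^{G_y}$, where $G_y\subseteq G_K$ is the stabilizer. The group $G_y$ is an extension of a subgroup of a split torus by a unipotent group. Hence it acts by triangular matrices in a suitable $K$-basis of $\EE_y$, and $G_y(K)$ is dense in it because $K\supseteq\C$. By \cite{Miy71}, the field of invariants of any group of triangular matrices over $K$ is purely transcendental over $K$.
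\end{proof}

We will apply this to morphisms $U\to\M_{g,1}$ with $U$ irreducible whose non-empty fibers are the $G$-orbits. The closure of the image then has function field $\C(U)^G$.

\subsection{Rationality in multiplicity at most five}\label{covers}

We prove Theorem \ref{five}. Let $m$ be the multiplicity of $H$. For $m=2$, apply Proposition \ref{solv} to the space of polynomials of degree at most $2g+1$, acted on by scalars and affine substitutions. Now let $m\in\{3,4,5\}$, and for $0<i<m$ let $w_i$ be the least element of $H$ congruent to $i$ modulo $m$.

Let $\mathcal P=[(\A^2\setminus0)/\C^*]$ be the weighted projective line with coordinates $h,x$ of weights $1,m$. The point $\infty=\{h=0\}$ has stabilizer $\mu_m$. Every vector bundle on $\mathcal P$ is a sum of line bundles $\OO(n)$, since graded reflexive $\C[h,x]$-modules are free, and $h^0(\OO(n))=\max(0,\lfloor n/m\rfloor+1)$. Put $E=\bigoplus\OO(w_i)$.

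Let $(C,p)\in\M^H_{g,1}$. The section $1$ of $\OO(p)$ and a function with polar divisor $mp$ define a finite flat map $\pi\colon C\to\mathcal P$ of degree $m$, \'etale over $\infty$. It is unique up to the substitutions $x\mapsto\lambda x+\mu h^m$. The ring $\bigoplus_n H^0(np)$ is free over $\C[h,x]$ on generators of degrees $0,w_1,\dots,w_{m-1}$, so $\pi_*\OO_C=\OO\oplus E^\vee$.

Conversely, take a smooth finite cover of $\mathcal P$, \'etale over $\infty$, with this direct image. It is connected. The group $\mu_m$ permutes the fiber over $\infty$ through the regular representation, hence simply transitively. So the cover is an ordinary curve with a single point $p$ over $\infty$, and $\pi^*\OO(1)=\OO(p)$. Computing $h^0(np)$ on $\mathcal P$ shows that the semigroup at $p$ is $H$.

We recall the structure theorem of Casnati and Ekedahl \cite{CE96,Cas96}. It is functorial in the base \cite[\S3]{LVW}, and so holds over $\mathcal P$. A Gorenstein cover of degree $m$ with direct image $\OO\oplus E^\vee$ embeds canonically in $\PR E$, with nondegenerate fibers. The quadrics through the fibers form a subbundle $F\subseteq\Sym^2E$, and the cover is cut out by a section of a bundle $\VV$:
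\[
\begin{array}{c|c|c|l|l}
m&\operatorname{rk}F&\det F&\VV&\text{equations}\\ \hline
3&0&&\Sym^3E\otimes\det E^\vee&\text{a cubic}\\
4&2&\det E&\Sym^2E\otimes F^\vee&\text{two quadrics}\\
5&5&(\det E)^{2}&\bigwedge^2F\otimes E\otimes\det E^\vee&\text{five Pfaffians}
\end{array}
\]
The section is unique up to $\Aut E\times\Aut F$. Conversely, a section that cuts out a finite scheme in every fiber defines a Gorenstein cover with bundles $E$ and $F$. We stratify by $F$, as is done for ordinary Hurwitz spaces in \cite{DP}.

Let $y_i$ be the fiber coordinate belonging to $\OO(w_i)$. The fiber of $C$ over $\infty$ is a nondegenerate $\mu_m$-orbit, so after scaling it is $\{(\zeta,\dots,\zeta^{m-1}):\zeta\in\mu_m\}$. The quadrics through it are spanned by the binomials $y_iy_k-y_{i'}y_{k'}$ with $i+k\equiv i'+k'\pmod m$. There is one for each residue $j\in\{0,2\}$ if $m=4$, and one for each residue $j$ if $m=5$. Both monomials of a binomial occur, so
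\begin{equation}\label{fbound}
F=\bigoplus_j\OO(f_j),\qquad f_j\equiv j\pmod m,\qquad f_j\leq w_i+w_k\ \text{ whenever }i+k\equiv j .
\end{equation}

Thus only finitely many $F$ occur. Moreover, the summands of $E$ have distinct degrees, as do those of $F$, so $\Aut E$ and $\Aut F$ are triangular. The group
\[G=(\Aut E\times\Aut F)\rtimes\{x\mapsto\lambda x+\mu h^m\}\]
is therefore connected and solvable, and it acts linearly on $H^0(\VV)$. The sections defining smooth covers \'etale over $\infty$ form an open subset, which maps to $\M^H_{g,1}$ with the $G$-orbits as fibers. Call its image $\M_F$. The sets $\M_F$ partition $\M^H_{g,1}$, so every component is the closure of one of them, and is rational by Proposition \ref{solv}. This proves Theorem \ref{five}.

We record a dimension formula for $m=4,5$. An element of $G$ fixing a section and acting trivially on $C$ acts trivially on $\PR E$, and hence by scalars on $E$ and $F$. The stabilizers thus have dimension one, and a non-empty $\M_F$ has
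\begin{equation}\label{dimF}
\dim\M_F=h^0(\VV)-h^0(\End E)-h^0(\End F)-1 .
\end{equation}

\subsection{Rationality in the case $0,0,0,0,0,n$}\label{genus6}

We begin with some notation that serves in genus $7$ as well. Give $\PR^5$ coordinates $s,v_0,\dots,v_4$. Let $o=[1:0:\dots:0]$ and $\PR^4=\{v_4=0\}$. Let $B\subset GL_6$ be the $21$-dimensional triangular group that replaces each coordinate by a combination of itself and the later ones.

Consider the smooth elliptic normal quintics $T\subset\PR^4$ through $o$ on which $v_0,v_1,v_2$ have orders $1,2,3$ at $o$ and $v_3$ has order at least $4$. Write $4o+q$ for the divisor of $v_3$. We divide these curves into three families:
\[Y_1:\ 2q\not\sim2o,\qquad Y_2:\ 2q\sim2o,\ q\neq o,\qquad Y_3:\ q=o .\]
The $B$-orbits are the isomorphism classes of triples $(T,o,q)$, and have dimension $14$. So $Y_1,Y_2,Y_3$ are irreducible of dimensions $16,15,15$. Their quotients by $B$ are birational to $\M_{1,2}$, $X_1(2)$ and $\M_{1,1}$, all of which are rational.

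The sections of $\OO_T(2)$ have orders $0,\dots,8,9$ at $o$ if $T\in Y_1$, and $0,\dots,8,10$ otherwise. For $k$ in the relevant list, the quadratic forms on $\PR^4$ of order at least $k$ at $o$ along $T$ form a vector bundle of rank $15-\min(k,9)$ on $Y_i$. Its general member has order exactly $k$.

Let $N_T=H^0(\mathcal I_T(2))$. By \cite{BE77}, the ideal of $T$ is generated by the Pfaffians of a skew $5\times5$ matrix $M_T$ of linear forms, whose rows are a basis for the linear syzygies. As an element of $\bigwedge^2N_T\otimes H^0(\OO(1))$, the matrix is unique up to scalars. It exhibits $T$ as a transverse linear section of $G(2,5)$. The same statements hold for smooth quintic del Pezzo surfaces in $\PR^5$.

Now let $H$ have gaps $1,\dots,5,b$ with $7\leq b\leq11$. Put $k=b-1$, and let $Y=Y_1$ if $k\leq9$ and $Y=Y_2$ if $k=10$. Let $\mathcal S\to Y$ be the rank $11$ bundle of those $M\in\bigwedge^2N_T\otimes H^0(\OO_{\PR^5}(1))$ whose restriction to $\PR^4$ is a multiple of $M_T$. By Bertini's theorem on $G(2,5)$, on a dense open subset $\mathcal S^\circ$ the Pfaffians define a smooth del Pezzo surface $\Sigma$ with hyperplane section $T$. The surface determines $M$ up to scalars, because $H^0(\mathcal I_\Sigma(2))\cong N_T$.

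Let $\EE\to\mathcal S^\circ$ be the bundle of sections of $\OO_\Sigma(2)$ of order at least $k$ at $o$ along $T$. Its rank is $16-\min(k,9)$, so $\dim\EE=43-k$. We may add any multiple of $v_4$ to a section, so by Bertini a general section defines a smooth canonical curve $C$. This curve meets $T$ at $o$ in a scheme of length exactly $k\ge6$. Hence $s,v_0,\dots,v_4$ have orders $0,1,2,3,4,k$ on $C$, and $(C,o)\in\M^H_{6,1}$.

An isomorphism between two such pointed curves respects the osculating flags, so it comes from $B$. It also respects $\Sigma$, whose quadrics are exactly those involved in the linear syzygies of $C$. The fibers of the map to $\M^H_{6,1}$ are therefore the orbits of $B\times(\C^*)^2$, where the torus scales $M$ and the section. They have dimension $22$. The image has dimension $22-b$, so it is dense by Proposition \ref{KZ}. Two applications of Proposition \ref{solv} show that $\M^H_{6,1}$ is rational.

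\subsection{Rationality in the cases $0,0,0,0,0,0,n$ and $0,0,0,0,0,1,n$}\label{genus7}

Write a point of $\PR^{15}$ as $(w,A,v)$, with $w$ a scalar, $A$ a skew $5\times5$ matrix and $v=(v_0,\dots,v_4)$ a column vector. Let $\Pf(A)$ be the vector of signed $4\times 4$ Pfaffians. The spinor tenfold $X$ is defined by
\[wv=\Pf(A),\qquad Av=0 .\]

\begin{prop}[Mukai \cite{Muk95}]\label{mukai}
The one-dimensional transverse linear sections of $X$ are exactly the canonical curves of genus $7$ and gonality $5$. The embedding in $X$ is intrinsic: every isomorphism between two such sections is induced by an element of $\mathrm{Spin}(10)$.
\end{prop}

We need a pointed version. By homogeneity we may place the marked point at $p=(1,0,0)$, where the tangent space to $X$ is $\{v=0\}$. A $\PR^6$ transverse to $X$ at $p$ meets this space in a line. It therefore has coordinates $w,s,v$, and is given by a skew matrix $A=A(s,v)$ of linear forms on $\PR^5$. If it cuts out a smooth curve, then $A(o)$ has rank $4$, since otherwise the line would lie in $X$.

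Let $W$ be the vector space of tuples $Q=(Q_0,\dots,Q_4)$ of quadratic forms in $s,v$ with $\sum v_iQ_i=0$. By exactness of the Koszul complex, each $Q\in W$ equals $Av$ for a skew matrix $A$ of linear forms. This $A$ is unique up to adding the contraction of $v$ with a constant alternating $3$-form. The unipotent radical of the stabilizer of $p$ in $\mathrm{Spin}(10)$ fixes $v$ and changes $A$ in exactly this way. So $Q$ determines the pointed linear section $(C_Q,p)$. Let $W^\circ$ be the open subset where $A(o)$ has rank $4$ and $C_Q$ is a smooth curve.

For $Q\in W^\circ$, the coordinate $s$ has order $1$ at $p$, and $v=s^2\Pf(A(o))+\cdots$ in the chart $w=1$. The differentials $dQ_i(o)$ are the rows of $A(o)$. Hence projection from $p$ identifies the germ $(C_Q,p)$ with the germ of $\{Q=0\}\subset\PR^5$ at $o$.

The linear substitutions in $s,v$ that preserve the span of the $v_i$ act on $W$ through the form $\sum Q_i\,dv_i$. They account for the Levi factor of the stabilizer of $p$, the choice of $s$, and scalars. Proposition \ref{mukai} thus gives:

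\begin{quote}
$(*)$ Every pointed curve of genus $7$ and gonality $5$ is some $(C_Q,p)$ with $Q\in W^\circ$. Two of these are isomorphic if and only if the tuples differ by such a substitution. If $s,v_0,\dots,v_4$ have strictly increasing orders at $p$ on both curves, the substitution lies in $B$.
\end{quote}
The stabilizers are finite, since $\Aut C_Q$ is finite and a scalar acts on $W$ by its cube.

Now let $H=H_{a,b}$ with $a\in\{6,7\}$, and put $k=b-3$. Take $Y=Y_1$ if $a=6$ and $b\leq12$, take $Y=Y_2$ if $(a,b)=(6,13)$, and take $Y=Y_3$ if $a=7$. Denote restriction to $\PR^4$ by a bar, and set
\[\EE=\{(T,Q)\in Y\times W:\ \bar Q_0,\dots,\bar Q_3\in N_T,\ \ \bar Q_4\text{ has order at least $k$ at $o$ along }T\}.\]
This is stable under $B$. A point of the fiber over $T$ is given by three independent choices:
\begin{itemize}
\item a syzygy $\sum_{i\leq3}v_i\bar Q_i=0$ of $T$, that is, a row $\lambda^tM_T$ with $\lambda$ in the $3$-dimensional space $\ker M_T(o)$;
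\item the quadric $\bar Q_4$;
\item a lift to $W$, which exists and is unique up to adding $v_4A'v$ with $A'$ a constant skew matrix.
\end{itemize}
So $\EE\to Y$ is a $B$-linearized vector bundle of rank $28-\min(k,9)$. We check in three steps that its general point defines a point of $\M^H_{7,1}$.

\emph{Step 1: the syzygy.} For general $\lambda$, the entries of $\lambda^tM_T$ vanish simultaneously only at $o$. Indeed, suppose they vanish on a line $\ell\ni o$. Along $\ell$ the matrix $M_T$ reduces to a $4\times4$ block, so $T\cap\ell$ is defined by a single quadric, and $\ell$ is a secant or tangent line through $o$. The line determines $\lambda$ up to scalars, since otherwise $M_T$ would have rank $2$ on all of $\ell$. The bad $\lambda$ therefore fill at most a curve in the plane $\PR(\ker M_T(o))$.

For good $\lambda$, choose a basis in which the last row of $M_T$ is $(v_0,\dots,v_3,0)$. Expanding the Pfaffians gives a skew $4\times4$ matrix $\bar A$ with
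\[(\bar Q_0,\dots,\bar Q_3)^t=\bar A\,(v_0,\dots,v_3)^t,\qquad I_T=(\bar Q_0,\dots,\bar Q_3,\Pf\bar A).\]
Up to order and non-zero scalars, the entries of $\bar A$ are the remaining entries of $M_T$, so $\bar A(o)\neq0$. Note that $T$ is the zero set of $\bar Q_0,\dots,\bar Q_3$, so $Q$ determines $T$. We choose $A$ so that its upper left block restricts to $\bar A$.

\emph{Step 2: smoothness.} The differentials of $\bar Q_0,\dots,\bar Q_3$ at $o$ span at least two dimensions. Adding an element of $N_T$ to $\bar Q_4$ changes its differential by an arbitrary vector of the three-dimensional conormal space of $T$. So in general $A(o)$ has rank at least $3$, hence rank $4$. Then $p$ is the only point of $C_Q$ with $v=0$, and $C_Q$ is a smooth curve near $p$.

The scheme $\Gamma=C_Q\cap\{v_4=0\}$ is the section of $X$ by a $\PR^5$. Away from $p$ it embeds in $T\cap\{\bar Q_4=0\}$, so $\Gamma$ is finite and curvilinear. As $A'$ varies, we obtain a general $\PR^6$ through this $\PR^5$. It is transverse to $X$ off $\Gamma$ by Bertini. It is also transverse at each point of $\Gamma$, because there the hyperplanes through the $\PR^5$ span at least nine dimensions of the cotangent space of $X$. Thus $Q\in W^\circ$.

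\emph{Step 3: the vanishing sequence.} Let $n$ be the order of $v_4$ at $p$ on $C_Q$. Near $o$,
\[T\cap\{\bar Q_4=0\}=\{Q=0\}\cap\{v_4=\Pf(A)_4=0\}\]
as schemes. On $C_Q$ the function $v_4/s$ has order $n-1$, while $\Pf(A)_4/s^2=wv_4/s^2$ has order $n-2$. For general $Q$ the left side has length $k$, so $n=k+2=b-1$.

The two curves share this subscheme of length $k$, and $v_0/s,\dots,v_3/s$ have orders $1,2,3,a-2$ on $T$. If $b\geq a+2$, these are all less than $k$, so $w,s,v_0,\dots,v_4$ have orders
\[0,\ 1,\ 2,\ 3,\ 4,\ a-1,\ b-1\]
on $C_Q$. If $b=a+1$, the argument shows only that $v_3$ has order at least $a-1$. But equality is an open condition, and it holds at a general point of the subbundle corresponding to $b=a+2$.

\smallskip
A dense open subset of $\EE$ therefore maps to $\M^H_{7,1}$, and by $(*)$ the fibers are the $B$-orbits. The image has dimension $\dim Y+7-\min(k,9)$. This is $26-b$ for $H_{6,b}$, it is $13$ for $H_{7,13}$, and it is $25-b$ for $H_{7,b}$ with $b\leq11$. In each case $\M^H_{7,1}$ is irreducible of that dimension, by Proposition \ref{KZ} or by Proposition \ref{irr} below (for $H_{6,7}$ this is clear). So the image is dense, and $\M^H_{7,1}$ is rational by Proposition \ref{solv}.

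\subsection{Irreducibility and rationality in the case $0,0,0,0,0,2,2$}

Let $H=H_{8,9}$. Functions $x,y$ with polar divisors $6p,7p$ map $C$ birationally onto a plane septic $f=0$. Here $f$ lies in the $29$-dimensional space $V$ spanned by the $x^iy^j$ with $6i+7j\leq42$. The septic is smooth at its only point at infinity. The pointed curve determines $f$ up to the $6$-dimensional connected solvable group $G$ generated by scalars and the substitutions $x\mapsto\lambda x+\mu$, $y\mapsto\lambda'y+\nu x+\mu'$.

By \eqref{lower}, each component of $\M^H_{7,1}$ gives an irreducible family of polynomials $f$ of dimension at least $21$. The septics of geometric genus $7$ with a branch having contact $7$ with a fixed line at a fixed point form a variety of pure dimension $20$, and the general member of each component is nodal \cite[Propositions 2.1 and 2.2]{CH98}. So for general $f$ in our family the singular locus is a set $Z$ of eight nodes.

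Let $V_Z\subseteq V$ consist of the polynomials singular along $Z$, so that $\dim V_Z\geq5$. Let $\Delta\subset C$ be the preimage of $Z$. Then $K_C\sim28p-\Delta$, and $V_Z/\C f$ injects into $H^0(42p-2\Delta)=H^0(2K_C-14p)$. Since $C$ is not hyperelliptic, Riemann--Roch gives
\[\dim V_Z\leq5+h^0(14p-K_C)\leq6 .\]

Suppose that $\dim V_Z=6$ for general $f$. Then $Z$ varies in at least $15$ dimensions, and $K_C-7p\sim7p-D$ with $D$ effective of degree $2$. As $h^0(K_C-7p)=2$, the divisor $D$ lies over a node, and the lines $\ell_1,\ell_2$ through that node span the pencil $|K_C-7p|$. So do two cubics $c_1,c_2$ through $Z$. For suitable bases, $c_1\ell_2-c_2\ell_1$ vanishes on the septic, hence identically. The cubics thus share a conic, which must contain the other seven nodes. Such sets $Z$ depend on at most $14$ parameters, a contradiction.

Every component therefore gives a dense subset of the same $21$-dimensional variety, namely the vector bundle with fiber $V_Z$ over the open subset of $\Sym^8\A^2$ where $\dim V_Z=5$. This proves irreducibility.

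A general $Z$ is defined by two equations $P(x)=0$ and $cy=R(x)$, with $\deg P\leq8$ and $\deg R\leq7$, each unique up to scalars. So $\C(\Sym^8\A^2)^G$ is the field of invariants of a linear representation of $G\times(\C^*)^2$. Two applications of Proposition \ref{solv} give rationality.

\subsection{Irreducibility}

First let $H=\langle5,8,11,12,14\rangle$. We use Section \ref{covers}, with $(w_1,\dots,w_4)=(11,12,8,14)$, $\deg F=90$ and $h^0(\End E)=11$. By \eqref{fbound},
\[(f_0,\dots,f_4)=(20,16,22,23,19)-5(d_0,\dots,d_4),\qquad d_j\geq0,\quad\textstyle\sum d_j=2 .\]
At $\infty$, the $(j,k)$ entry of the skew matrix is zero if $j+k\equiv0\pmod 5$. Otherwise it is a multiple of the $y_i$ with $i+j+k\equiv0$, and this multiple is non-zero because all five Pfaffians are binomials. Hence $f_j+f_k+w_i\geq45$ for these indices. This gives $d_j+d_k\leq1$ for $jk=01,02,04,12,13,34$, and leaves four possibilities.
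\[
\begin{array}{c|c|c|c}
(f_0,\dots,f_4)&h^0(\VV)&h^0(\End F)&\text{value of \eqref{dimF}}\\ \hline
(20,16,17,18,19)&42&15&15\\
(15,16,22,18,19)&43&17&14\\
(20,16,17,23,14)&44&19&13\\
(20,11,22,23,14)&48&23&13
\end{array}
\]
By \eqref{lower} every component has dimension at least $15$, so the first $\M_F$ is dense.

The next proposition completes the proof of Theorem \ref{main}(a).

\begin{prop}\label{irr}
For $8\leq b\leq11$, the locus of $H_{7,b}$ is irreducible of dimension $25-b$.
\end{prop}

By \eqref{lower}, every component has dimension at least $25-b$. It suffices to cover the locus by one irreducible set of dimension at most $25-b$ and finitely many sets of dimension at most $24-b$.

\subsubsection*{Curves of gonality five}

By $(*)$, these come from the $Q\in W^\circ$ for which $s,v_0,\dots,v_4$ have orders $1,2,3,4,6,b-1$, and the fibers over $\M_{7,1}$ have dimension $21$. Since only $v_0$ has order $2$, the zeroth row and column of $A(o)$ vanish, and the remaining block $\theta$ is nondegenerate.

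Put $t=v_0/s$ and $x_i=v_i/v_0$ for $1\leq i\leq4$. Then
\[(Q_1,\dots,Q_4)^t/v_0^2=\theta\,\bigl(x/t-P(x)\bigr),\]
where $P=(P_1,\dots,P_4)$ consists of polynomials of degree at most $2$. The relation $\sum v_iQ_i=0$ determines $Q_0$, and imposes the constraint that $\sum\theta_{ij}x_iP_j$ have no cubic terms. For fixed $\theta$, the tuples $P$ satisfying the constraint form a vector space of dimension $60-20=40$. The germ of the curve is the unique power series solution of
\[x=tP(x),\]
and we require $x_1,\dots,x_4$ to have orders $1,2,4,k$, where $k=b-3\in\{5,6,7,8\}$.

The triangular group has three orbits on nondegenerate skew forms, of dimensions $6,5,4$. They are represented by
\[\text{(i) }x_1\wedge x_2+x_3\wedge x_4,\qquad\text{(ii) }x_1\wedge x_3+x_2\wedge x_4,\qquad\text{(iii) }x_1\wedge x_4+x_2\wedge x_3 .\]
Fix one of these. Let $Z_4$ be the set of $P$ for which $x_1,x_2$ have orders $1,2$ and $x_3,x_4$ have order at least $4$. For $n\geq5$, let $Z_n\subseteq Z_4$ be the set where $x_3$ has order exactly $4$ and $x_4$ has order at least $n$.

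Write $[\mu]P_i$ for the coefficient of a monomial $\mu$, and put $\kappa_1=P_1(0)$ and $\kappa_2=\kappa_1[x_1]P_2$. Then $Z_4$ is defined by $\kappa_2\neq0$, by $P_2(0)=0$, and by
\[P_i(0)=[x_1]P_i=\kappa_2[x_2]P_i+\kappa_1^2[x_1^2]P_i=0\qquad(i=3,4).\]
The constant and linear coefficients of $P$ are unconstrained, so $Z_4$ is irreducible of dimension $33$.

Suppose that $D=(D_1,\dots,D_4)$ satisfies the constraint, and that on $Z_n$ each $D_i(x(t))$ has order at least $n-1$, with equality for $i=4$. Replacing $P$ by $P+\lambda D$ leaves the solution unchanged modulo $t^n$, and shifts the coefficient of $t^n$ in $x_4$ by a non-zero multiple of $\lambda$. So $Z_n$ is the product of $\A^1$ with the locus where that coefficient vanishes, and $Z_{n+1}$ is open in this locus. The following tuples $D$ have the required properties; here $c=\kappa_1^2/\kappa_2$, which is unchanged by the translation.
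\[
\begin{array}{c|c|c|c}
n&\text{(i)}&\text{(ii)}&\text{(iii)}\\ \hline
4&(x_1x_3,0,0,x_1x_2)&(0,0,-x_2^2,x_1x_2)&(0,0,cx_2-x_1^2,x_1x_2)\\
5&(0,0,0,x_3)&(0,0,0,x_3)&(0,0,0,x_3)\\
6&(0,-x_3^2,0,x_1x_3)&(0,0,-x_2x_3,x_1x_3)&\\
7&(x_3^2,0,0,x_2x_3)&&
\end{array}
\]
Hence $Z_n$ is empty or irreducible of dimension $37-n$, for $n\leq8$ in case (i), for $n\leq7$ in case (ii), and for $n\leq6$ in case (iii).

In case (ii), the tuple $P=(1+x_3,\ x_1,\ x_1x_2,\ x_2-x_1^2)$ gives orders $1,2,4,7$. So $Z_8\subsetneq Z_7$, and $\dim Z_8\leq29$. In case (iii), the tuple $P=(1,\ x_1,\ x_1x_2+x_3,\ x_3-x_2^2)$ gives orders $1,2,4,6$. So $\dim Z_8\leq\dim Z_7\leq30$.

We now add the dimension of the orbit of $\theta$ and subtract $21$. Case (i) contributes to $\M_{7,1}$ an irreducible (or empty) set of dimension at most $22-k=25-b$. Cases (ii) and (iii) contribute sets of dimension at most $24-b$.

\subsubsection*{Curves of gonality at most four}

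Put $r=b-7\in\{1,2,3,4\}$. We must bound the dimension by $17-r$. The semigroup does not occur on hyperelliptic curves, so the gonality is $d=3$ or $4$. Choose $u\colon C\to\PR^1$ of degree $d$ with $u(p)=0$. Let $e$ be the order of $u$ at $p$, and let $R$ be the class of a fiber.

\emph{Suppose that $r\leq e$.} Let $x$ be a function with zero divisor $6p$, and consider $(u,x)\colon C\to\PR^1\times\PR^1$. Its degree onto its image divides $d$ and $6$. The degree is not $3$, since $3$ is a gap. If it is $2$, then $p$ is a fixed point of an involution, and such pointed curves have at most $13\leq17-r$ moduli.

Otherwise the map is birational. At a general point of a family of such maps, the tangent space injects into the sections of the normal sheaf modulo torsion \cite[Chapter XXI, \S9]{ACG}. Concretely, a tangent vector is determined by $\dot u\,dx-\dot x\,du$, a section of $K_C+2R+12p$. If the orders of $u$ and $x$ at $p$ are preserved, this section has order at least $e+5$ at $p$. It thus lies in a non-special linear space of dimension $13+2d-e$. The choice of coordinates $u,x$ accounts for four parameters, which leaves at most $9+2d-e\leq17-r$.

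\emph{Suppose that $r>e$.} The bundle $K_C-R$ has $8-d$ vanishing orders $n$ at $p$. For each of them, both $n$ and $n+e$ lie in $\{0,1,2,3,4,6,6+r\}$. This forces $d=4$, and either $e=1$ with orders $0,1,2,3$, or $e=2$ with orders $0,1,2,4$.

By \cite[\S6]{Sch86}, $C$ lies in a scroll $\PR E\to\PR^1$, where $E$ is globally generated of rank $3$ and degree $4$, with $H^0(E)=H^0(K_C)$. It is the complete intersection of two quadrics $q_i\in H^0(\Sym^2E(-c_i))$, with $(c_1,c_2)=(1,1)$ or $(2,0)$. Let $\delta=h^1(\End E)$, and let $\epsilon$ be the number of trivial summands of $E$. For $E$ of type $(2,1,1)$ we have $\delta=\epsilon=0$. For the other types $(2,2,0)$, $(3,1,0)$, $(4,0,0)$ we have $\delta>\epsilon$. Also $h^0(E(-c))=7,\,4,\,1+\epsilon$ for $c=0,1,2$.

Fix $E$ and $(c_1,c_2)$. The pairs $(q_1,q_2)$ are acted on by $\Aut E$, by $\Aut(\OO(c_1)\oplus\OO(c_2))$, and by the automorphisms of $\PR^1$ fixing $0$. As in \eqref{dimF} the stabilizers have dimension one, so the orbits have dimension $13+c_1+\delta$. Suppose that $C$ must contain a finite scheme $J$, supported at $p$, which depends on $\nu$ parameters. Suppose also that at most $N_c$ independent sections of $\Sym^2E(-c)$ vanish on $J$. Then our pointed curves have at most
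\begin{equation}\label{count}
\nu+N_{c_1}+N_{c_2}-13-c_1-\delta
\end{equation}
moduli. Let $\omega_0,\omega_1$ be differentials of orders $6$ and $6+r$ at $p$.

\emph{The case $e=1$.} No section of $K_C-R$ has order $5$ or more at $p$, so $\omega_0,\omega_1$ are independent in every fiber of $E$. They cut out a section $\Lambda$ of $\PR E$, corresponding to a quotient $\OO(4)$ of $E$. Let $u,y_0,y_1$ be local coordinates at $p$, with $y_i$ a local equation for $\omega_i$. The scheme $J=(6+r)p$ is defined by
\[y_1=0,\qquad y_0=u^6(\gamma_0+\dots+\gamma_{r-1}u^{r-1}),\qquad u^{6+r}=0,\]
with $\gamma_0\neq0$. Counting the flag $\langle\omega_1\rangle\subset\langle\omega_0,\omega_1\rangle$ as well, we get $\nu=11+r$.

The bundle $\Sym^2E(-c)$ has a filtration with successive quotients
\[\omega_1E(-c),\qquad\omega_0^2\,\OO(-c),\qquad\omega_0\,\OO(4-c),\qquad\OO(8-c).\]
If a section vanishes on $J$, its last component has order at least $6$ at $u=0$. If that component is zero, the third has order at least $r$. Hence we may take
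\[N_0=16-r,\qquad N_1=10-r,\qquad N_2=2+\epsilon+\max(0,3-r).\]
So \eqref{count} is at most $17-r$, unless $r=4$ and $(c_1,c_2)=(2,0)$.

In that last case, note that $q_1$ is not divisible by $\omega_1$, because the fibers of $C$ are nondegenerate. By the filtration, $q_1|_\Lambda$ is then a non-zero multiple of $u^6$. Since $q_1$ vanishes on $J$, it follows that $\partial q_1/\partial y_0\neq0$ at $p$. So $q_1$ and the flag determine $J$. The flag depends on $11$ parameters, $q_1$ on at most $5+\epsilon$, and $q_2$ on at most $12$. The number of moduli is at most $28+\epsilon-15-\delta\leq13$, as required.

\emph{The case $e=2$.} Now $r\geq3$. The section $\omega_1$ of $E$ vanishes nowhere, again because of the orders of $K_C-R$. Put $E'=E/\omega_1\OO$. The scheme $J=9p$ lies on the ruled surface $\PR E'$ and is tangent to its fiber.

Write $E'=\OO(i)\oplus\OO(j)$, with the splitting chosen so that the second coordinate vanishes at $p$. The resulting affine fiber coordinate $y$ has order $1$ along $J$. The sections of $E'$ then have orders $0,2,\dots,2i$ and $1,3,\dots,2j+1$. These must be $0,1,2,3,4,6$, so $(i,j)=(3,1)$. When $E$ has type $(2,1,1)$, this is a non-trivial condition on $\omega_1$, since the general quotient has type $(2,2)$. Given $\omega_1$, the scheme $J$ depends on $8$ parameters. So $\nu\leq13$ if $\delta=0$, and $\nu\leq14$ otherwise.

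The space $H^0(\Sym^2E'(-c))$ has dimension $15-3c$. It contains $u^l$ for $l\leq6-c$ and $yu^l$ for $l\leq4-c$. Thus $J$ imposes $9$ conditions on it if $c\leq1$, and at least $8$ if $c=2$. Adding the multiples of $\omega_1$, we may take $N_0=13$, $N_1=7$ and $N_2=2+\epsilon$. In all cases \eqref{count} is at most $13\leq17-r$. This proves Proposition \ref{irr}.

\subsection{Reducibility in genus at least eight}

\subsubsection*{The range $8\leq g\leq11$}

Put $d=6$ for $g\leq10$ and $d=7$ for $g=11$, and let $n=2g-2-d$. Let $H$ have gaps
\[1,\dots,g-3,\quad n+1,\ n+2,\ n+3 .\]
For $g=8$ this is $\langle6,7,8,17\rangle$. On $\M^H_{g,1}$ the bundle $L=K_C-np$ has degree $d$ and three sections. On the open subset where $h^0(2L)\leq5$, the image of $|L|$ is a conic, so $C$ has gonality at most $3$. Having gonality at most $3$ is a closed condition. It therefore suffices to find one point of $\M^H_{g,1}$ with $h^0(2L)=5$, and another of gonality at least $4$.

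We use the following consequence of Bertini's theorem. Let $D$ be a smooth curve on a smooth projective surface, and let $\Theta$ be an ample class such that $\Theta-D$ is very ample and $H^1(\Theta-D)=0$. Then every effective divisor of class $\Theta|_D$ is cut on $D$ by a smooth connected curve in $|\Theta|$.

For the first point, take the balanced rational normal scroll of degree $g-2$, with hyperplane class $\eta$ and ruling $R$. Let $\Theta=3\eta-(g-4)R$, and let $D\in|\eta-2R|$ be a smooth rational curve. Then $\Theta\cdot D=2g-8$. Choose $C\in|\Theta|$ cutting $np$ on $D$ if $g\leq10$, and $np+q$ with $q$ general if $g=11$.

The canonical series of $C$ is cut by $|\eta|$. Restriction of $H^0(\eta)$ to $D$ gives the complete series of degree $g-4$, with kernel $H^0(2R)$. So the vanishing sequence at $p$ is $0,\dots,g-4,n,n+1,n+2$, as required. Moreover $h^0(K_C-4R)=h^0(\eta-4R)=g-8$. For $g\leq10$ we have $L=2R$, and Riemann--Roch gives $h^0(2L)=5$. For $g=11$ we have $L=2R+q$, and $|\eta-4R|$ maps the scroll birationally to $\PR^2$. So $2q$ imposes two conditions on it, and again $h^0(2L)=5$.

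For the second point, blow up $2,1,0,4$ general points of $\PR^2$, for $g=8,9,10,11$ respectively. Let $\ell$ be the class of a line and $\Xi$ the sum of the exceptional curves. Let $\Theta=d\ell-2\Xi$, and let $D\in|(d-4)\ell-\Xi|$ be the transform of a smooth conic or cubic. Then $\Theta\cdot D=n$. Choose $p\in D$ with $np\sim\Theta|_D$.

When $D$ is a cubic there are $13^2$ such points. We choose one with $3p\not\sim\ell|_D$ and $8p\not\sim(D+\ell)|_D$; each requirement excludes at most one point, since $13$ is prime to $3$ and $8$.

Let $C\in|\Theta|$ be smooth and cut $np$ on $D$. It has genus $g$, and its canonical series is cut by $|D+\ell|$. Restriction to $D$ gives a complete series, with kernel $H^0(\ell)$. So the vanishing sequence is again $0,\dots,g-4,n,n+1,n+2$, and in particular $C$ is not hyperelliptic. Projection from a blown-up point, or from a point of $C$ if $g=10$, has degree $4$ for $g\leq9$ and degree $5$ for $g\geq10$. If $C$ were trigonal, the Castelnuovo--Severi inequality would give $g\leq6$ or $g\leq8$ respectively. Hence $C$ has gonality at least $4$.

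\subsubsection*{The range $g\geq12$}

Let $\alpha$ be odd, and let $i,j\geq0$ satisfy $4(i+j)\leq\alpha-9$. Put
\[\beta=2\alpha-4-4i,\qquad\gamma=\alpha+\beta-4-4j,\qquad H=\langle4,\alpha,\beta,\gamma\rangle .\]
Then $\alpha<\beta<2\alpha<\gamma$, and $\alpha,\beta,\gamma$ are the least elements of $H$ in the non-zero classes modulo $4$. The genus is $(3\alpha-9)/2-2i-j$. Taking $\alpha=11$ gives $g=12$, and taking $\alpha\geq13$ with $i+j\leq1$ gives every $g\geq13$.

We use Section \ref{covers}, indexing the fiber coordinates by $\alpha,\beta,\gamma$. By \eqref{fbound}, $F=\OO(f)\oplus\OO(f')$ with
\[f\equiv2\pmod4,\qquad f+f'=\alpha+\beta+\gamma,\qquad f\leq2\alpha,\qquad f'\leq\min(\alpha+\gamma,2\beta).\]
In particular $f'>\alpha+\beta>f$. All six coefficients of the quadric of degree $f$ have non-negative degree. In the other quadric exactly four do, namely those of $y_\alpha y_\gamma$, $y_\beta^2$, $y_\beta y_\gamma$ and $y_\gamma^2$. Passing from $(f,f')$ to $(f-4,f'+4)$ within this range raises both $h^0(\VV)$ and $h^0(\End F)$ by $2$. By \eqref{dimF}, all the non-empty $\M_F$ have the same dimension. Since they are disjoint, their closures are distinct components.

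Both $f=2\alpha$ and $f=2\alpha-4$ satisfy the inequalities. We claim that for each of them a general pair of quadrics defines a smooth cover. Over $\infty$ the equations are general binomials in $y_\alpha^2,y_\gamma^2$ and in $y_\alpha y_\gamma,y_\beta^2$, which define four distinct points.

Over $\mathcal P\setminus\infty$, the quadric of degree $f'$ defines a surface containing no fiber. By Bertini it is smooth away from the section $y_\beta=y_\gamma=0$. Along that section it is smooth except at the finitely many zeros of the coefficient of $y_\alpha y_\gamma$. The quadrics of degree $f$ restrict to the complete system of conics on each of these fibers. So a general one cuts a smooth curve on the surface. This curve is finite over the base, since sharing a component with a given conic is a condition of codimension at least $3$. Thus $\M^H_{g,1}$ has at least two components, and Theorem \ref{main} is proved.

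\begin{rem}
Rationality of the individual components also fails eventually: the locus of odd subcanonical points is of general type for $g\geq13$ \cite[Theorem 1.4]{CCM}. The first genus in which some $\M^H_{g,1}$ has an irrational component therefore lies between $8$ and $13$. We do not know its value.
\end{rem}

\end{document}
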